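\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pv}{p.v.}
\newcommand{\Del}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dg}{\mathfrak{D}_g}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\bk}{\backslash}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}
\newcommand{\z}{\bar{z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A short proof of Teo's formula]{A short proof of Teo's formula for the
Weil-Petersson potential on the quasi-Fuchsian deformation space}
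\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32G15, 30F60, 30C62}
\keywords{Liouville action, Grunsky operator, Beurling transform, quasi-Fuchsian}

\begin{abstract}
Teo expressed the classical Liouville action of a quasi-Fuchsian group as a
regularized determinant built from the Grunsky operator. We give a short proof.
It rests on one algebraic identity: the commutator of the Beurling transform
with the indicator function of a quasi-disc changes by a congruence
$C\mapsto JCJ^t$ under a quasi-conformal mapping.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{TT03}, Takhtajan and Teo constructed the classical Liouville action
$S_{cl}$ on the deformation space $\Dg$ of quasi-Fuchsian groups of genus
$g\geq2$, and showed that $-S_{cl}$ is a potential for the Weil-Petersson
metric. In \cite{TT06}, they expressed its counterpart on the universal
Teichm\"uller space through the Fredholm determinant $\det(I-K_1K_1^*)$, where
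$K_1$ is the Grunsky operator. This determinant and its variation go back to
Schiffer \cite{Sch57,Sch59}; see \cite{Luo} for a recent treatment of multiply
connected domains with regular boundary.

For the limit set of a non-Fuchsian group in $\Dg$, the Fredholm determinant
does not exist. Teo \cite{Teo} integrated the kernel of $-\log(I-K_1K_1^*)$
along the diagonal over a fundamental domain, and proved that the resulting
function $S_2$ satisfies
\begin{equation}\label{main}
S_{cl}=-12\pi S_2+8\pi(2g-2).
\end{equation}
Hence $S_{cl}\leq 8\pi(2g-2)$, with equality exactly for Fuchsian groups. This
inequality amounts to the positivity of the renormalized volume, which has
since been proved by geometric methods as well (see \cite{CM} for the
almost-Fuchsian case and \cite{BBB} in general). Those methods do not give
\eqref{main}, and the only earlier proof of \eqref{main} that we know is the
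original one.

That proof differentiates the Grunsky kernel along deformations of one
component of the domain of discontinuity. It justifies termwise differentiation
of the series for $S_2$ by kernel estimates and the continuity of the period
mapping, and reduces the resulting five-fold integral to a Schwarzian
derivative by a computation from \cite{TT06}. A separate proof of invariance
under inversion takes care of the other component.

In this paper, all of these steps are replaced by an exact identity. Let $T$ be
the Beurling transform, $\chi$ the indicator function of one component, and
$C=\chi T-T\chi$. Then $e^{-S_2}$ is the Fuglede-Kadison determinant of $C$
between Bergman spaces. Since quasi-conformal mappings preserve closed
$1$-forms, a deformation with any Beltrami differential $\mu$ replaces $C$ by
$$C^{\mu}=JCJ^t,$$
where $J$ is $(I-T\mu)^{-1}$ followed by a change of variables (Lemma
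\ref{congruence}). Taking determinants gives a closed formula for the increment
of $S_2$, whose linear term can be read off (Theorem \ref{vary}).

The last step is the same as in \cite{Teo}: we compare this linear term with
the first variation of $S_{cl}$, which we quote from \cite{TT03} together with
the value of $S_{cl}$ at the Fuchsian base point. Apart from this, we use only
textbook facts on quasi-conformal mappings and the Beurling transform, recalled
in Section \ref{defs}. No result of \cite{Teo} or \cite{TT06} is needed, and no
property of the Grunsky operator is assumed.

\section{The function $S_2$ and the Beurling transform}\label{defs}

\subsection{The deformation space $\Dg$}
Fix a cocompact Fuchsian group $\Gamma_0\subset\PSL(2,\R)$ without torsion, of
genus $g\geq2$, marked and normalized as in \cite{TT03}. For
$\mu\in L^{\infty}(\C)$ with $\|\mu\|_\infty<1$, let $w_\mu$ be the
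quasi-conformal (q.c.) solution of $w_{\z}=\mu w_z$ that fixes $0,1,\infty$.
The points of $\Dg$ are the marked groups $\Gamma=w_\nu\Gamma_0w_\nu^{-1}$,
where $\nu$ is a Beltrami differential for $\Gamma_0$. The markings identify
all of them as abstract groups. The images $\Omega_1,\Omega_2\subset\C$ of the
upper and lower half planes under $w_\nu$ are the components of the domain of
discontinuity $\Omega$ of $\Gamma$. The set $\C\setminus\Omega$ has measure
zero, and $\Gamma\bk\Omega$ is compact.

If $\mu$ is a Beltrami differential for $\Gamma$, i.e.
$(\mu\circ\gamma)\ov{\gamma'}=\mu\gamma'$ for $\gamma\in\Gamma$, and
$\|\mu\|_\infty<1$, then $\Gamma^\mu=w_\mu\Gamma w_\mu^{-1}$ is again a point
of $\Dg$. Objects attached to it carry a superscript $\mu$. The space $\Dg$ is
a connected complex manifold, and the restriction of $\mu\mapsto\Gamma^\mu$ to
small harmonic Beltrami differentials is a chart at $\Gamma$ (the Bers
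coordinates).

Let $h:\Omega\to\Del$ map each component conformally onto the unit disc. Its
Schwarzian derivative $\vartheta=\mathcal{S}(h)$ is a quadratic differential
for $\Gamma$, independent of the choice of $h$.

\subsection{The function $S_2$}
For an open set $D\subset\C$, let $A(D)$ be the Bergman space of square
integrable holomorphic functions on $D$. Extending by zero, we regard it as a
subspace of $L^2=L^2(\C)$. Let $f:\Del\to\Omega_1$ be the inverse of
$h|_{\Omega_1}$ and let $\Gamma_1=f^{-1}\Gamma f$. The Grunsky operator
$K_1:\ov{A(\Del)}\to A(\Del)$ is the integral operator with kernel
$$K_1(z,\zeta)=\frac1\pi\left(\frac{1}{(z-\zeta)^2}
-\frac{f'(z)f'(\zeta)}{(f(z)-f(\zeta))^2}\right).$$

\begin{definition}[\cite{Teo}]
With $\mathcal{K}_{1,n}(z,\zeta)$ the kernel of $(K_1K_1^*)^n$, set
\begin{equation}\label{S2}
S_2(\Gamma)=\sum_{n=1}^\infty\frac1n
\iint\limits_{\Gamma_1\bk\Del}\mathcal{K}_{1,n}(z,z)\,d^2z.
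\end{equation}
\end{definition}

The kernel $K_1$ does not change when $f$ is followed by a M\"obius
transformation, so \eqref{S2} covers both the disc and the half plane models of
\cite{Teo}. Lemma \ref{detC} will show that the series converges and does not
depend on the choice of $f$.

\subsection{Trace and determinant}
We write $A=A(\Omega)=A_1\oplus A_2$, where $A_j=A(\Omega_j)$, and denote by
$P$ the orthogonal projection of $L^2$ onto $A$. A bounded function also stands
for the operator of multiplication by it. The conjugate and the transpose of an
operator $B$ are given by $\bar B\phi=\ov{B\bar\phi}$ and $B^t=\ov{B^*}$.

The group $\Gamma$ acts unitarily on $L^2$ in two ways, by pulling back the
forms $\phi\,dz$ or the forms $\phi\,d\z$. We use the first action on
$A,A_1,A_2$ and the second on their conjugates. In this subsection, all
operators are bounded equivariant maps between spaces of these six kinds,
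possibly attached to different points of $\Dg$.

Let $V$ be such a space, with underlying open set $D$, and let $k_z\in V$ be
its reproducing kernel, so that $\phi(z)=\la\phi,k_z\ra$. For $B:V\to V$ the
density $\la Bk_z,k_z\ra d^2z$ is $\Gamma$-invariant, and we put
$$\tau(B)=\iint\limits_{\Gamma\bk D}\la Bk_z,k_z\ra\,d^2z.$$
Since $\Gamma\bk D$ is compact, $\tau(I)$ is finite, and
\begin{equation}\label{bounded}
|\tau(B)|\leq\tau(I)\,\|B\|.
\end{equation}
For an invertible $B:V\to V'$ we put
$$\Delta(B)=\tfrac12\,\tau(\log B^*B).$$
These are the $\Gamma$-trace of Atiyah \cite{At} and the logarithm of the
determinant of Fuglede and Kadison \cite{FK}. The next lemma is standard; we
include the usual proof.

\begin{lemma}\label{det}
For invertible operators, $\Delta(B^t)=\Delta(B^*)=\Delta(B)$ and
$\Delta(B_1B_2)=\Delta(B_1)+\Delta(B_2)$.
\end{lemma}
\begin{proof}
If $F\subset D$ and $F'\subset D'$ are fundamental domains, then $F\times D'$
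and $D\times F'$ are both fundamental domains for the diagonal action of
$\Gamma$. Hence
\begin{equation}\label{unfold}
\iint\limits_{F}\iint\limits_{D'}E(z,\zeta)\,d^2\zeta\,d^2z
=\iint\limits_{F'}\iint\limits_{D}E(z,\zeta)\,d^2z\,d^2\zeta
\end{equation}
whenever $E\,d^2z\,d^2\zeta$ is invariant and the left side converges
absolutely. For $B:V\to V'$ and $B':V'\to V$, the Cauchy-Schwarz inequality
allows us to take $E=\la Bk_z,k'_\zeta\ra\la B'k'_\zeta,k_z\ra$, and we get
$\tau(B'B)=\tau(BB')$.

Write $B_2=e^HW$ with $H$ self-adjoint and $W$ unitary. By the cyclicity just
proved, $\Delta(B_2)=\tau(H)=\Delta(B_2^*)$. As complex conjugation does not
change $\Delta$, the first assertion follows. Now let
$X_s=e^{sH}B_1^*B_1e^{sH}$. By cyclicity, $2\Delta(B_1B_2)=\tau(\log X_1)$, and
for every polynomial $p$,
$$\tau(p(X_1))-\tau(p(X_0))=2\int_0^1\tau\bigl(HX_s\,p'(X_s)\bigr)\,ds.$$
Let $p\to\log$ in $C^1$ on a compact subinterval of $(0,\infty)$ containing the
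spectra of $X_s$, $0\leq s\leq1$. By \eqref{bounded}, the limit is
$2\Delta(B_1B_2)-2\Delta(B_1)=2\tau(H)$.
\end{proof}

\subsection{The Beurling transform}
We use the following two facts (see \cite[Chapters 3 and 4]{AIM}). Closedness
of forms is meant in the sense of distributions.
\begin{itemize}
\item[(B)] The Beurling transform
$$(T\phi)(z)=-\frac1\pi\pv\iint\limits_{\C}\frac{\phi(\zeta)}{(z-\zeta)^2}\,d^2\zeta$$
is unitary on $L^2$, and $T^t=T$. The map $\phi\,d\z\mapsto(T\phi)\,dz$
commutes with M\"obius transformations. For $a,b\in L^2$, the form
$a\,dz+b\,d\z$ is closed on $\C$ if and only if $a=Tb$.
\item[(Q)] A q.c. mapping $w$ and its inverse preserve null sets, obey the
change of variables formula, and preserve $W^{1,2}_{loc}$ under composition,
with the chain rule. Consequently $w^*$ preserves square integrable $1$-forms,
and such a form is closed on an open set $w(D)$ if and only if its pull-back is
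closed on $D$.
\end{itemize}

Let $\chi$ be the indicator function of $\Omega_1$, and let
$$C=[\chi,T]=\chi T-T\chi.$$
For $z,\zeta\in\Omega$, define
$$L(z,\zeta)=\frac1\pi\left(\frac{h'(z)h'(\zeta)}{(h(z)-h(\zeta))^2}
-\frac{1}{(z-\zeta)^2}\right),$$
where the first term is omitted if $z$ and $\zeta$ lie in different components.
By the M\"obius invariance of $dz\,d\zeta/(z-\zeta)^2$, the symmetric form
$L\,dz\,d\zeta$ is independent of the choice of $h$ and is $\Gamma$-invariant.
Taylor expansion shows that $L$ is holomorphic across the diagonal, with
\begin{equation}\label{diagonal}
L(z,z)=\frac{1}{6\pi}\vartheta(z).
\end{equation}
The relation between $T$ and this kernel goes back to Bergman and Schiffer
\cite{BS}; see also \cite{BH}.

\begin{lemma}\label{kernel}
The operator $T$ maps $\bar A$ onto $A$, and $C=PC\bar P$. For $z\in\Omega$ we
have $L(z,\cdot)\in A$ and
\begin{equation}\label{PT}
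(PT\phi)(z)=\iint\limits_\Omega L(z,\zeta)\phi(\zeta)\,d^2\zeta,
\qquad\phi\in L^2.
\end{equation}
\end{lemma}
\begin{proof}
By Weyl's lemma, the functions $u_z$ with $u\in C_c^\infty(\Omega)$ are dense
in $A^\perp$, and the functions $u_{\z}$ are dense in $\bar A^\perp$. Since $T$
is unitary and $Tu_{\z}=u_z$, it maps $\bar A^\perp$ onto $A^\perp$ and
$\bar A$ onto $A$. Since $\chi$ is locally constant on $\Omega$, we have
$C\bar A\subset A$ and $Cu_{\z}=\chi u_z-(\chi u)_z=0$. Thus $C=PC\bar P$.

Each term of $L(z,\cdot)$ is square integrable away from $z$, so
$L(z,\cdot)\in A$, and both sides of \eqref{PT} vanish for
$\phi\in\bar A^\perp$. For $\phi\in\bar A$ the left side is $(T\phi)(z)$, so we
must show that the first term of $L$ contributes zero as a principal value.
Choose $h$ with $h(z)=0$ and substitute $\eta=h(\zeta)$. This does not affect
the principal value, because the image of $\{|\zeta-z|<\vep\}$ differs from a
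disc about $0$ by a set of area $O(\vep^3)$. The contribution becomes
$\pv\iint_\Del\eta^{-2}\psi(\eta)\,d^2\eta$ with $\psi$ anti-holomorphic, and
this integrand has mean zero on every circle $|\eta|=r$.
\end{proof}

\section{The variation of the function $S_2$}

Let $\mu$ be a Beltrami differential for $\Gamma\in\Dg$ with
$\|\mu\|_\infty<1$. Put $w=w_\mu$ and $U\phi=(\phi\circ w)\,w_z$. The Jacobian
of $w$ is $(1-|\mu|^2)|w_z|^2$, so $(1-|\mu|^2)^{1/2}U$ is unitary on $L^2$ by
(Q). Hence
\begin{equation}\label{UU}
UU^*=\bar UU^t=(1-|\mu|^2)^{-1}.
\end{equation}
Since $\|T\mu\|<1$, we can define an invertible operator on $L^2$ by
$$J=U^{-1}(I-T\mu)^{-1}.$$
For the actions on forms $\phi\,dz$, the operator $T\mu$ commutes with
$\Gamma$, and $U$ intertwines $\Gamma^\mu$ with $\Gamma$. Thus $J$ is
equivariant.

\begin{lemma}\label{congruence}
We have $J(A)=A^\mu$ and $C^\mu=JCJ^t$.
\end{lemma}
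\begin{proof}
For $a,b\in L^2$,
\begin{equation}\label{pullback}
w^*(a\,dz+b\,d\z)=(Ua+\bar\mu\bar Ub)\,dz+(\mu Ua+\bar Ub)\,d\z.
\end{equation}
First take $b=0$. Then
$$w^*(a\,dz)-(J^{-1}a)\,dz=(T\mu Ua)\,dz+(\mu Ua)\,d\z,$$
which is closed by (B). By (Q), $a\,dz$ is therefore closed on $\Omega^\mu$ if
and only if $(J^{-1}a)\,dz$ is closed on $\Omega$. By Weyl's lemma, this says
that $J(A)=A^\mu$.

Next take $a=Tb$. By (B) and (Q), the form \eqref{pullback} is closed on $\C$,
so $UT+\bar\mu\bar U=T(\mu UT+\bar U)$. In terms of the invertible operator
$R=T^{-1}-\mu$, this reads $R(UT+\bar\mu\bar U)=(1-|\mu|^2)\bar U$. Multiplying
by $R^{-1}$ on the left and by $U^t$ on the right, and using \eqref{UU}, we get
$$UTU^t=R^{-1}-\frac{\bar\mu}{1-|\mu|^2}.$$
Now take the commutator of $\chi$ with both sides. We have $\chi U=U\chi^\mu$
and $U^t\chi=\chi^\mu U^t$. Also $\chi$ commutes with multiplication operators,
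so that $[\chi,R]=-T^{-1}CT^{-1}$. Therefore
$$UC^\mu U^t=[\chi,R^{-1}]=R^{-1}T^{-1}CT^{-1}R^{-1}
=(I-T\mu)^{-1}C(I-\mu T)^{-1}.$$
Since $I-\mu T=(I-T\mu)^t$, this is the assertion.
\end{proof}

Let $\sC:\bar A\to A$ and $\sJ:A\to A^\mu$ be the restrictions of $C$ and $J$.
By Lemma \ref{congruence}, $\sJ$ is invertible. Since $C=PC\bar P$ and
$\bar P=P^t$, the same lemma gives $C^\mu=(JP)C(JP)^t$, that is,
\begin{equation}\label{restricted}
\sC^\mu=\sJ\,\sC\,\sJ^t.
\end{equation}

\begin{lemma}\label{detC}
At every point of $\Dg$, the operator $\sC$ is invertible, the series
\eqref{S2} converges, and $S_2=-\Delta(\sC)$.
\end{lemma}
\begin{proof}
As maps $\bar A_1\oplus\bar A_2\to A_1\oplus A_2$, we have
$$T|_{\bar A}=\begin{pmatrix}T_{11}&T_{12}\\T_{21}&T_{22}\end{pmatrix},\qquad
\sC=\begin{pmatrix}0&T_{12}\\-T_{21}&0\end{pmatrix},\qquad T_{21}=T_{12}^t.$$
At $\Gamma_0$, the map $h$ is M\"obius on each component, so $T_{11}$ and
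$T_{22}$ vanish by \eqref{PT}, and $\sC$ is unitary. Every point of $\Dg$ is a
deformation of $\Gamma_0$, so $\sC$ is always invertible by \eqref{restricted}.
Then so is $T_{12}$. The unitarity of $T$ gives
$T_{12}T_{12}^*=I-T_{11}T_{11}^*$, whence $\|T_{11}\|<1$. By Lemma \ref{det}
and \eqref{bounded},
\begin{align*}
-\Delta(\sC)&=-\Delta(T_{12})-\Delta(T_{12}^t)=-2\Delta(T_{12}^*)\\
&=-\tau\bigl(\log(I-T_{11}T_{11}^*)\bigr)
=\sum_{n=1}^\infty\frac1n\,\tau\bigl((T_{11}T_{11}^*)^n\bigr).
\end{align*}
Finally, $L(f(z),f(\zeta))f'(z)f'(\zeta)=K_1(z,\zeta)$. So by \eqref{PT}, the
unitary map $\phi\mapsto(\phi\circ f)f'$ from $A_1$ to $A(\Del)$ and its
conjugate carry $T_{11}$ to $K_1$. Hence the last series is \eqref{S2}, term by
term.
\end{proof}

\begin{theorem}\label{vary}
Let $\mu$ be a Beltrami differential for $\Gamma\in\Dg$ with
$\|\mu\|_\infty<1$, and let
$$Q_\mu=P(I-\bar\mu T^*)^{-1}(1-|\mu|^2)(I-T\mu)^{-1}\big|_A.$$
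Then
\begin{equation}\label{exact}
S_2(\Gamma^\mu)=S_2(\Gamma)-\tau(\log Q_\mu).
\end{equation}
In particular, as $\|\mu\|_\infty\to0$,
\begin{equation}\label{first}
S_2(\Gamma^\mu)=S_2(\Gamma)-\frac{1}{3\pi}\re
\iint\limits_{\Gamma\bk\Omega}\vartheta\mu\,d^2z+O(\|\mu\|_\infty^2).
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{restricted} and Lemma \ref{det},
$\Delta(\sC^\mu)=\Delta(\sC)+2\Delta(\sJ)$. By \eqref{UU}, $\sJ^*\sJ=Q_\mu$.
Thus \eqref{exact} follows from Lemma \ref{detC}.

Let $Y=PT\mu|_A$. The geometric and logarithmic series give
$\log Q_\mu=Y+Y^*+O(\|\mu\|_\infty^2)$ in operator norm, so
$\tau(\log Q_\mu)=2\re\tau(Y)+O(\|\mu\|_\infty^2)$ by \eqref{bounded}. We
compute $\tau(Y)$ from \eqref{PT}, using $k_z(\zeta)=\ov{k_\zeta(z)}$:
\begin{align*}
\tau(Y)&=\iint\limits_{\Gamma\bk\Omega}\iint\limits_{\Omega}
L(z,\zeta)\mu(\zeta)k_z(\zeta)\,d^2\zeta\,d^2z\\
&=\iint\limits_{\Gamma\bk\Omega}\mu(\zeta)\,
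\la L(\cdot,\zeta),k_\zeta\ra\,d^2\zeta
=\frac{1}{6\pi}\iint\limits_{\Gamma\bk\Omega}\vartheta\mu\,d^2\zeta.
\end{align*}
The second equality is \eqref{unfold}; the integrand is an invariant density,
and it is integrable by the Cauchy-Schwarz inequality, since
$\|L(z,\cdot)\|=\|k_z\|$ by \eqref{PT}. The third is the reproducing property
together with \eqref{diagonal}.
\end{proof}

\section{Comparison with the classical Liouville action}

The classical Liouville action $S_{cl}(\Gamma)$ is the value of the Liouville
action functional of $\Gamma$ at the hyperbolic metric of $\Gamma\bk\Omega$. We
need only the following properties, which determine it.

\begin{theorem}[{\cite[Section 2 and Theorem 4.2]{TT03}}]\label{TT}
The function $S_{cl}:\Dg\to\R$ is smooth, and $S_{cl}(\Gamma_0)=8\pi(2g-2)$.
For every $\Gamma\in\Dg$ and every harmonic Beltrami differential $\mu$ for
$\Gamma$,
$$\frac{\pa}{\pa\vep}\Bigr|_{\vep=0}S_{cl}(\Gamma^{\vep\mu})
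=2\iint\limits_{\Gamma\bk\Omega}\vartheta\mu\,d^2z,$$
where $\pa/\pa\vep$ is the holomorphic derivative in $\vep\in\C$.
\end{theorem}

Teo's theorem and its corollary now follow.

\begin{theorem}
On the whole of $\Dg$,
$$S_{cl}=-12\pi S_2+8\pi(2g-2).$$
\end{theorem}
\begin{proof}
In the Bers coordinates at any point $\Gamma$, the real differential of
$S_{cl}$ at $\Gamma$ is
$\mu\mapsto4\re\iint_{\Gamma\bk\Omega}\vartheta\mu\,d^2z$, by Theorem
\ref{TT}. By \eqref{first}, $S_{cl}+12\pi S_2$ is thus differentiable at every
point, with zero differential. So it is constant on the connected manifold
$\Dg$. At $\Gamma_0$ we have $K_1=0$ and hence $S_2=0$, so the constant is
$8\pi(2g-2)$.
\end{proof}

\begin{corollary}
For every $\Gamma\in\Dg$ we have $S_{cl}(\Gamma)\leq8\pi(2g-2)$, and equality
holds if and only if $\Gamma$ is Fuchsian.
\end{corollary}
\begin{proof}
Since $K_1K_1^*\geq0$, all terms of \eqref{S2} are nonnegative. The first is
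the integral of $|K_1(z,\zeta)|^2$ over $(\Gamma_1\bk\Del)\times\Del$. Hence
$S_2\geq0$, with equality if and only if the holomorphic kernel $K_1$ vanishes
identically. As $K_1(z,z)=-\mathcal{S}(f)(z)/6\pi$, this happens exactly when
$f$ is a M\"obius transformation, that is, when the limit set is the circle
$\R\cup\{\infty\}$ through $0,1,\infty$.
\end{proof}

\end{document}
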